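# How long a toppled pencil stays down: lifetime of a random bit in a finite heat bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle released on the barrier of a double well and coupled to $N$ harmonic oscillators falls to one side and appears to stay there. We prove quantitative versions of this numerical observation at any fixed total energy above the barrier, without an ergodic hypothesis. The side chosen is the sign of an explicit linear function of the initial bath state, except with probability $O(N^{-1}\ln^{3/2}N)$. For Ohmic baths with a random normal-mode spectrum, the particle relaxes in the quartic well and stays near the minimum until time $N^{3/2-\alpha}$, for any $\alpha>0$, far beyond the inverse level spacing. After an arbitrarily small change that makes the minima parabolic, it stays until time $e^{cN}$. For the unchanged quartic well and a polynomially small spread in the initial momentum, we bound the lifetime in terms of the low-frequency spectrum of the bath. An arbitrarily small change of the friction kernel then yields a lifetime of at least $\exp(cN/\ln N)$, against a general upper bound $e^{CN}$.

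## 1. Introduction

Since the dispute between Boltzmann and Zermelo, the standard answer to the recurrence objection has been that recurrences take too long to matter. The answer is usually supported by counting phase-space volume. For a specific nonlinear Hamiltonian and a specific preparation far from equilibrium, however, counting alone does not exclude an early return.

The toppling pencil of Dittrich and Peña Martínez [1] poses this problem in a simple form. A quartic double well is prepared on top of its barrier and coupled to finitely many oscillators with random initial conditions. Their simulations show that the bath selects a well, and that jumps between the wells become rare as $N$ grows. The closed system thus generates a random bit and stores it. Related numerical studies treat the classical model [2] and quantum versions [3,4]. They leave open how long the bit lasts.

The rigorous results known to us address other regimes. Finite baths converge to a generalized Langevin dynamics on fixed time intervals [5,6]. For infinite wave fields, radiation leads to attraction to stationary states [7]. Exponentially long recurrence times are classical for harmonic systems [8], where suitable or random frequency distributions are also known to suppress revivals [9,10].

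Transition state theory gives the frequency of jumps in equilibrium [11]. A state on the barrier is exponentially atypical in equilibrium, so a small jump frequency does not prevent its prompt return. For trajectories launched from the barrier, Kac's formula and the gap-time formalism [12,13] bound the mean return time from *above*. Equality requires that these trajectories fill the energy surface.

We obtain lower bounds, valid with probability tending to one, through two mechanisms. The first is dephasing in a random spectrum, where the task is to control the nonlinearity long after the continuum approximation has lost its justification. The second uses oscillators of low frequency. A particle that stays on one side pushes them steadily in one direction, and we show that it is very unlikely to come back to the barrier while they hold this work.

Section 2 defines the model, and Section 3 identifies the outcome of the fall. Section 4 proves relaxation and persistence for random spectra. Section 5 contains the nearly exponential lower bound for the quartic well and the general upper bound. Section 6 states what remains open.

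## 2. The model: double well, finite bath and preparation

### 2.1. Double well

We choose units in which all masses are 1 and the quartic potential is
$$V_4(X)=-\tfrac12X^2+\tfrac14X^4=-\tfrac14+\xi^2+\xi^3+\tfrac14\xi^4,\qquad \xi=|X|-1 .$$
We also consider a well with *parabolic minima*. It is obtained by multiplying $\xi^3+\xi^4/4$ by a smooth cutoff that vanishes for $|\xi|\le\delta_0$ and equals 1 for $|\xi|\ge2\delta_0$. For small fixed $\delta_0$, this changes $V_4$ by $O(\delta_0)$ in the $C^2$ norm and creates no critical points. The symbol $V$ denotes either potential.

### 2.2. Bath and initial state

Let $\omega_n$ and $g_n$ be the frequencies and couplings of the bath. Put
$$b_n=g_n/\omega_n,\qquad y_n=\omega_nx_n-b_nX,\qquad w=(P,y,p)\in\mathbb R^{2N+1}.$$
The Hamiltonian of [1], including its counter term, is $H=V(X)+|w|^2/2$. The equations of motion are
$$\dot X=P,\quad \dot P=-V'(X)+b\cdot y,\quad \dot y_n=\omega_np_n-b_nP,\quad \dot p_n=-\omega_ny_n. \tag{1}$$
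The friction kernel is $\gamma_N(t)=\sum_n b_n^2\cos\omega_nt$. The instability rate $\lambda$ of the barrier is the positive root of the Grote–Hynes equation [14],
$$\lambda^2+\sum_n\frac{b_n^2\lambda^2}{\lambda^2+\omega_n^2}=1. \tag{2}$$
Fix $\kappa_0,\lambda_0>0$. We call a bath *admissible* if $|b|^2\le\kappa_0$ and $\lambda_0\le\lambda\le1-\lambda_0$.

The total energy $E>0$ is fixed and arbitrary, so crossing the barrier is always energetically allowed. We take $X(0)=0$ and distinguish two preparations:

- **Sharp:** $P(0)=0$.
- **Smeared:** $P(0)$ is uniform on $[-N^{-M},N^{-M}]$, where $M\ge2$ is any fixed integer.

In both cases $(y,p)$ is uniform on the sphere determined by $H=E$. The sharp preparation is the Gaussian ensemble of [1], rescaled to fixed bath energy.

Throughout, $N$ is large and
$$h=(\ln N/N)^{1/2}.$$
Positive constants $c,C$ may depend on the fixed parameters, but not on $N$ or on the particular admissible bath. On the energy surface, $|X|$, $|w|$ and $|\dot P|$ are at most $C$.

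We use two standard properties of the sphere. A linear form $\ell$ of norm at most 1 satisfies
$$\operatorname{Prob}\bigl(|\ell(w(0))|>x+N^{-2}\bigr)\le2e^{-Nx^2/2E}, \tag{3}$$
and a unit linear form of $(y,p)$ has, given $P(0)$, a density bounded by $C\sqrt N$.

## 3. Double well coupled to any admissible bath: the outcome of the fall

For a parabolic barrier, it is known that the unstable normal mode decides the outcome [15,16]. We need a nonlinear estimate that is uniform in the bath. Define
$$\beta_n=\frac{\lambda^2b_n}{\lambda^2+\omega_n^2},\qquad \beta_n'=\frac{\omega_n\beta_n}{\lambda},\qquad q=X+\beta\cdot y,\qquad r=\lambda P+\beta'\cdot p .$$
Equation (2) gives $|\beta|^2+|\beta'|^2=\beta\cdot b=1-\lambda^2$. Wherever $V=V_4$, Eq. (1) yields
$$\dot q=\lambda r,\qquad \dot r=\lambda(q-X^3). \tag{4}$$
Thus $u_\pm=q\pm r$ obey $\dot u_\pm=\pm\lambda(u_\pm-X^3)$. Initially $u_+(0)=\lambda(P(0)+U)$, where
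$$U=\sum_n\frac{g_n\,[\lambda x_n(0)+p_n(0)]}{\lambda^2+\omega_n^2}.$$
By parity, $\sigma=\operatorname{sign}U$ is an unbiased bit.

**Theorem 1.** *Take an admissible bath, either potential and either preparation. There is a constant $x_0>0$ such that, with $t_*=\lambda^{-1}\ln(x_0/|u_+(0)|)$, the following holds with probability at least $1-CN^{-1}\ln^{3/2}N$:*
$$c\ln N\le t_*\le C\ln N,\qquad \sigma X(t_*)\ge x_0/5,$$
$$|X(t)|\le C\bigl(e^{\lambda(t-t_*)}+h\bigr)\quad\text{for }0\le t\le t_*. \tag{5}$$

*Proof.* The flow linearized at the barrier has two complementary invariant subspaces. One is spanned by $(X,P,y,p)=(1,0,-\beta,0)$ and $(0,\lambda,0,\beta')$. The other is the centre space $\{q=r=0\}$. With $D=1-|\beta|^2\in[\lambda_0^2,1]$, the splitting gives
$$X=\frac{u_++u_-}{2D}+X_c ,$$
and both projections have norm at most $C$.

The linearized flow conserves $|w|^2-X^2$. On the centre space $|X|\le|\beta||w|$, so this form is at least $\lambda_0^2|w|^2$, and the flow there is uniformly bounded. By Duhamel's formula, $X_c(t)$ differs from its linearized value $X_c^0(t)$ by at most $C\int_0^t|X|^3$, as long as $|X|\le1/2$.

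Let $\eta$ be a large constant multiple of $h$. Apply (3) on a time grid of spacing $1/N$, noting that $X_c^0$ has a bounded derivative. Except with probability $C/N$,
$$|u_\pm(0)|\le\eta,\qquad \sup_{0\le t\le N}|X_c^0(t)|\le\eta .$$
The density bound gives $|u_+(0)|\ge\eta^3/x_0^2$, except with probability $C\sqrt N\eta^3/x_0^2$. On these events $t_*$ has the stated size, and $u_+(0)$ has sign $\sigma$ because $\eta^3\gg|P(0)|$.

Put $R(t)=|u_+(0)|e^{\lambda t}$ and $B=4/\lambda_0^2$. As long as $t\le t_*$ and $|X|\le B(R+\eta)$, integration gives
$$|u_+-\sigma R|\le C(R^3+\eta^3e^{\lambda t})\le Cx_0^2R,$$
$$|u_-|\le\eta+C(R^3+\eta^3),\qquad |X_c|\le\eta+C(R^3+\eta^3t),$$
with $C$ independent of $x_0$. For small $x_0$ and large $N$, therefore,
$$\Bigl|X-\frac{\sigma R}{2D}\Bigr|\le\frac R4+\frac{2\eta}{\lambda_0^2}.$$
This implies $|X|\le B(R+\eta)/2$, so the assumed bound persists until $t_*$. Since $R(t_*)=x_0$, the claims follow. ∎

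We define the *lifetime* $\tau$ as the first zero of $X$ after $t_*$.

## 4. Double well coupled to a random bath: relaxation and persistence

### 4.1. Choice of the spectrum

We specify the bath through the $N+1$ normal modes of small oscillations about a minimum. Let $\rho$ be a continuous, strictly positive probability density on $(0,\infty)$ with $\rho(\nu)\le Ce^{-c\nu}$ and $\int\nu^2\rho\,d\nu=2$. Set
$$F(t)=\int\rho(\nu)\cos\nu t\,d\nu,\qquad G=-F',$$
and assume $G\in L^1(0,\infty)$. Then $\int_0^\infty G=1$. The Appendix shows that the Ohmic spectral function with exponential cutoff proposed in [1] gives such a $\rho$, at every friction strength.

Draw $N+1$ independent samples from $\rho$. Multiply them by a common factor $\theta$, chosen so that the resulting frequencies $\nu_k$ satisfy $\langle\nu^2\rangle=2$. Here $\langle\cdot\rangle$ is the average over $k$. Let
$$e_k=\frac{\nu_k}{\sqrt{2(N+1)}},\qquad X=\sum_ke_kQ_k,\qquad H=\tfrac12\sum_k(\dot Q_k^2+\nu_k^2Q_k^2)+V(X)-X^2. \tag{6}$$

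This is a Hamiltonian of the form in Section 2. Indeed, $e$ is a unit vector. Diagonalizing the quadratic form $\sum\nu_k^2Q_k^2$ on $e^\perp$ defines $x_n$, $\omega_n$ and $g_n$. Completing the squares leaves the Schur complement $(\sum e_k^2/\nu_k^2)^{-1}=2$, which cancels the term $-X^2$.

Comparing the two descriptions gives
$$|b|^2=\tfrac12\langle\nu^4\rangle-2,\qquad \Bigl\langle\frac{\nu^2}{z^2+\nu^2}\Bigr\rangle=\frac{2}{z^2+z\hat\gamma_N(z)+2}, \tag{7}$$
where the hat denotes the Laplace transform. By (2), the second expression equals $2/3$ at $z=\lambda$. Hence $\lambda$ converges in probability to a positive limit, which is less than 1 by Jensen's inequality. For suitable $\kappa_0,\lambda_0$, the bath is thus admissible with probability tending to one.

**Theorem 2.** *Take this ensemble with either preparation, and fix $\alpha,\delta>0$. With probability tending to one, $\tau>t_{\max}$ and*
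$$|X(t)-\sigma|\le\delta\qquad\text{for }t_*+\ln N\le t\le t_{\max}.$$
*Here $t_{\max}=N^{3/2-\alpha}$ for the quartic well, and $t_{\max}=e^{cN}$, with some $c=c(\delta)>0$, for parabolic minima.*

To prepare the proof, put $\varphi(X)=X-V'(X)/2$, $F_N(t)=\langle\cos\nu t\rangle$ and $G_N=-F_N'$. Solving $\ddot Q_k+\nu_k^2Q_k=2e_k\varphi(X)$ gives
$$X(t)=\zeta(t)+\int_0^tG_N(t-s)\varphi(X(s))\,ds. \tag{8}$$
After integration by parts, this reads
$$\tfrac12V'(X(t))=\zeta(t)-\int_0^tF_N(t-s)\,d\varphi(X(s)). \tag{9}$$
The term $\zeta$ is the motion under the harmonic Hamiltonian $X^2+|w|^2/2$. By conservation of this energy, $\zeta(t)$ is a linear form of $w(0)$ of norm at most 1, and $|\dot\zeta|\le C$.

The following estimates are proved in the Appendix.

**Lemma 1.** *Fix $0<\alpha<1/4$ and put $L=N^{1-\alpha}$. With probability tending to one:*

*(a) $|\theta-1|\le N^{-1/4}$, and every interval of length $1/L$ contains at most $CN/L$ of the $\nu_k$;*

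*(b) $|F_N(t)-F(\theta t)|+|\zeta(t)|\le C\sqrt{\ln(N+t)/N}$ for all $t\ge0$;*

*(c) $|G_N(t)-\theta G(\theta t)|\le N^{\alpha-1/2}$ for $0\le t\le N^2$;*

*(d) convolution with $G_N$ has norm at most $C$ on $L^2(0,L)$.*

### 4.2. The fall in the continuum limit

The next argument adapts the method of [7], which combines a bound on the radiated energy with a Tauberian step.

**Lemma 2.** *Let $Y\in C^1(\mathbb R)$, with $Y$ and $\dot Y$ bounded and exponentially small as $t\to-\infty$. Suppose that $Y(0)>0$ and*
$$Y(t)=\int_{-\infty}^tG(t-s)\varphi(Y(s))\,ds. \tag{10}$$
*Then $Y>0$ on $[0,\infty)$, and $Y(t)\to1$ as $t\to\infty$.*

*Proof.* Let $f=d\varphi(Y)/dt$, and define
$$Z(\nu,t)=\int_{-\infty}^te^{-i\nu(t-s)}f(s)\,ds,\qquad \mathcal E(t)=\int\rho\,|Z|^2\,d\nu .$$
Integration by parts in (10) gives $V'(Y)/2=-\int\rho\operatorname{Re}Z\,d\nu$. Since $\partial_tZ=-i\nu Z+f$, we have $\dot{\mathcal E}=-fV'(Y)$. Integrating from $-\infty$,
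$$\mathcal E=\tfrac14V'(Y)^2-V(Y). \tag{11}$$

If $Y(t)=0$ for some $t>0$, then $\mathcal E(t)=0$. As $\rho>0$ and $f$ is real, uniqueness of the Fourier transform gives $f=0$ on $(-\infty,t]$. Then $\varphi(Y)$ vanishes there, and so does $Y$ by (10). This contradicts $Y(0)>0$.

Now let $\psi$ have a smooth Fourier transform with compact support in $\mathbb R\setminus\{0\}$. Plancherel's theorem, applied to $f\mathbf 1_{(-\infty,t]}$, and Fatou's lemma give
$$\|\psi*f\|_2^2\le C_\psi\liminf_{t\to\infty}\mathcal E(t)<\infty. \tag{12}$$
The function $\psi*f$ is also Lipschitz, so it tends to zero.

Let $Y_\infty$ be any locally uniform limit of translates $Y(t_n+\cdot)$ with $t_n\to\infty$. Then $\psi'*\varphi(Y_\infty)=0$ for every such $\psi$. The bounded function $\varphi(Y_\infty)$ has Fourier support in $\{0\}$ and is therefore constant. By (10), $Y_\infty=\varphi(Y_\infty)$, so $Y_\infty$ is a critical point of $V$. The set of limit values of $Y$ is connected, so $Y$ converges to 0 or 1.

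If the limit were 0, then (11) and (12) would give $\psi*f=0$ for every $\psi$. The function $\varphi(Y)$ would be constant, hence zero, which again contradicts $Y(0)>0$. ∎

### 4.3. Persistence near the minimum

*Proof of Theorem 2.* We may assume that $\alpha$ and $\delta$ are small, and prove the quartic case with $t_{\max}=N^{3/2-3\alpha}$. Call a realization *good* if the bath is admissible and the conclusions of Theorem 1 and Lemma 1 hold. We claim that for large $N$ every good realization satisfies the theorem.

Otherwise there is a sequence of good realizations, with $N\to\infty$, that violates it. For parabolic minima, if no $c>0$ works, we can choose the sequence so that the violation occurs before time $e^{o(N)}$. By parity, take $\sigma=1$.

Set $Y_N(t)=X(t_*+t)$ and $\xi=Y_N-1$. Since $Y_N,\dot Y_N,\ddot Y_N$ are uniformly bounded, a subsequence converges in $C^1_{\rm loc}$ to some $Y$. Interpolating between (5) and the bound on $\ddot Y_N$ gives
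$$|\dot Y_N(t)|\le C\bigl(e^{\lambda_0t/2}+h^{1/2}\bigr),\qquad -t_*\le t\le0. \tag{13}$$
We pass to the limit in (8), using Lemma 1(b,c), the bounds on $t_*$, and $\theta G(\theta\,\cdot)\to G$ in $L^1$. The limit $Y$ satisfies the hypotheses of Lemma 2.

Choose $t_1>0$ with $|Y-1|\le\delta/4$ on $[t_1,\infty)$. For any fixed $t_2>t_1$ and large $N$, we have $Y_N>0$ on $[0,t_1]$ and $|\xi|\le\delta/2$ on $[t_1,t_2]$. The violation therefore produces a first time $t>t_2$ with $|\xi(t)|=\delta$. We show that this is impossible when $t_2$ is large.

*Parabolic minima.* On $[t_1,t]$ we have $\varphi(Y_N)=1$ and $V'(Y_N)/2=\xi$. By (13), the total variation of $\varphi(Y_N)$ on $[-t_*,t_1]$ is bounded by a constant $B_1$, independent of $N$ and $t_2$. Since $\ln t=o(N)$, Eq. (9) and Lemma 1(b) give
$$|\xi(t)|\le B_1\sup_{s\ge(t_2-t_1)/2}|F(s)|+o(1).$$
As $F(s)\to0$, this is less than $\delta$ for large $t_2$.

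*Quartic well.* Now $|\varphi(1+\xi)-1|\le2\xi^2$ on $[t_1,t]$. We first bound $\int\xi^2$ over any interval $I\subset[t_1,t]$ of length at most $L$.

Shift each $Q_k$ by its equilibrium value $2e_k/\nu_k^2$, and solve from the left end of $I$:
$$\xi=\operatorname{Re}\sum_kz_ke^{i\nu_ks}+G_N*[\varphi(1+\xi)-1].$$
The harmonic energy of the shifted state is $\xi^2+|w|^2/2\le C$. By (6), this gives $\sum|z_k|^2\le C/N$. We majorize $\mathbf 1_I$ by a Gaussian of width $L$ and use Lemma 1(a):
$$\int_I\Bigl|\sum_kz_ke^{i\nu_ks}\Bigr|^2ds\le CL\sum_{k,l}|z_k||z_l|e^{-L^2(\nu_k-\nu_l)^2/4}\le CN\sum_k|z_k|^2\le C.$$
Lemma 1(d) then gives $\|\xi\|_{L^2(I)}\le C+C\delta\|\xi\|_{L^2(I)}$, so $\|\xi\|_{L^2(I)}\le C$ for small $\delta$. Energy conservation supplies the same constant on every such interval. Consequently,
$$\int_{t_1}^t\xi^2\,ds\le C(1+t/L). \tag{14}$$

Rewrite (8) as
$$\xi(t)=\zeta(t+t_*)-F_N(t+t_*)+\int_{-t_*}^tG_N(t-s)\,[\varphi(Y_N(s))-1]\,ds .$$
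The first two terms are $o(1)$. Splitting the integral at $t_1$ and using Lemma 1(c) and (14), we obtain
$$|\xi(t)|\le C\int_{(t_2-t_1)/2}^\infty|G|+2\delta^2\|G\|_1+CN^{\alpha-1/2}(1+t/L)+o(1).$$
For $t\le N^{3/2-3\alpha}$ the third term is $O(N^{-\alpha})$. For small $\delta$ and large $t_2$, the right side is again less than $\delta$. ∎

## 5. Double well coupled to slow oscillators: nearly exponential memory

We return to arbitrary admissible baths, with no randomness in the spectrum. Define the weight of the $j$-th octave by
$$W_j=\sum_{n\in S_j}b_n^2,\qquad S_j=\{n:\ 2^{-j-1}<\omega_n\le2^{-j}\}.$$

**Theorem 3.** *Take the quartic well and the smeared preparation, and fix $\varepsilon>0$. There is a constant $K$ with the following property. If an admissible bath satisfies*
$$W_j\ge\max\Bigl(\varepsilon2^{-j},\ \frac{K\ln N}{N}\Bigr),\qquad j=1,\dots,m, \tag{15}$$
*for some $m\ge1$, then with probability at least $1-CN^{-1}\ln^{3/2}N$,*
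$$2^m<\tau\le N^{3M+4}\Bigl(1+\frac1{4E}\Bigr)^N .$$
*On the same event, $\sigma X\ge c$ during at least half of every interval in $[t_*,2^m]$ of length at least $\ln^2N$.*

### 5.1. A constraint valid during the whole excursion

Energy conservation allows a collective coordinate $\ell(w)$ to take up all the available energy, since it only gives $V+\ell^2/2\le E$. We show that $E$ can be replaced by $O(h^2)$.

Invariant measures are a familiar means of excluding rare sets over long times, as in Bourgain's argument [17]. Here we use the invariant measure of the *return map*. The error probability then grows with the number of barrier crossings and does not depend on the time between them.

**Lemma 3.** *Take an admissible bath, either potential and the smeared preparation. Let $\tau'$ be the first zero of $X$ after time $N$. Let $\mathcal L$ be a fixed set of at most $N^3$ linear forms of $w$, each of norm at most 1 and with $|d\ell(w)/dt|\le C$ on the energy surface. With probability at least $1-C/N$,*
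$$\tau'\le N^{3M+4}\Bigl(1+\frac1{4E}\Bigr)^N \tag{16}$$
*and*
$$|\ell(w(t))|\le|X(t)|+Ch\qquad\text{for all }\ell\in\mathcal L,\ 0\le t\le\tau'. \tag{17}$$

*Proof.* Let $\mathrm{Vol}=\delta(H-E)\,dX\,dw$ be the Liouville measure. The flux measure on $\{X=0\}$ is $|P|\,\delta(|w|^2/2-E)\,dw$. Call its total mass $\Phi$ and its normalization $\mathbb Q$.

Trajectories meeting the codimension-two set $X=P=0$ form a null set. By Poincaré recurrence, the successive zeros $T_1<T_2<\cdots$ are defined $\mathbb Q$-almost surely, and the return map preserves $\mathbb Q$. Segments between successive zeros are disjoint, and their volume element is flux times time [12,13]. Hence, for every measurable set $\mathcal B$,
$$\mathbb E_{\mathbb Q}\int_0^{T_n}\mathbf 1_{\mathcal B}\,dt\le n\,\frac{\mathrm{Vol}(\mathcal B)}{\Phi}. \tag{18}$$

Let $v$ be any unit linear form of $w$. Integrating over the remaining $2N$ coordinates gives
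$$\frac{\mathrm{Vol}(dX\,dv)}{\Phi}=\frac N{2E}\Bigl(1-\frac{V(X)+v^2/2}{E}\Bigr)_+^{N-1}dX\,dv. \tag{19}$$
Likewise, under $\mathbb Q$ the momentum has density $(N/2E)|P|(1-P^2/2E)^{N-1}$, and the bath is uniform on its sphere given $P$. This density is at least $cN^{-M}$ for $N^{-M-1}\le|P|\le N^{-M}$. Every event $\mathcal A$ therefore satisfies
$$\operatorname{Prob}(\mathcal A)\le N^{-1}+CN^{2M}\,\mathbb Q(\mathcal A).$$
It suffices to show that the failures have $\mathbb Q$-probability $O(N^{-2M-1})$. Put $n=N^{M+2}$.

Since $|\dot P|\le C$, we have $T_1\ge c|P(0)|$, so $\mathbb Q(T_1\le s)\le CNs^2$. If $T_n\le N$, at least half of the first $n$ gaps are at most $2N/n$. Stationarity and Markov's inequality give
$$\mathbb Q(T_n\le N)\le CN^3/n^2=CN^{-2M-1}.$$
Outside this event, $\tau'\le T_n$.

By (18) and (19), $\mathbb E_{\mathbb Q}T_n\le CnN\,(1+1/(4E))^N$. Markov's inequality now proves (16).

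Finally, let $\mathcal B_\ell=\{V+\ell^2/2>Ah^2\}$, with a constant $A\ge1$. Equation (19) gives $\mathrm{Vol}(\mathcal B_\ell)/\Phi\le CN^{1-A/(2E)}$. Suppose $T_n>N$ and $V+\ell^2/2$ exceeds $2Ah^2$ somewhere in $[0,T_n]$. Its time derivative is bounded, so the trajectory spends a time at least $1/N$ in $\mathcal B_\ell$ within that interval. By (18), the $\mathbb Q$-probability that this happens for some $\ell\in\mathcal L$ is at most $CnN^{5-A/(2E)}$. This is small enough when $A$ is large. Since $V\ge-X^2/2$, we otherwise have $\ell^2\le X^2+4Ah^2$, which gives (17). ∎

### 5.2. Work done on the slow modes prevents a return

*Proof of Theorem 3.* Put $a=(1-\lambda_0^2)^{1/2}<1$. We apply Lemma 3 to $\beta\cdot y/a$ and to the unit forms
$$\ell_{j,s}(w)=W_j^{-1/2}\sum_{n\in S_j}b_n\,(p_n\cos\omega_ns+y_n\sin\omega_ns),$$
for $j\le m$ and $s\in2^j\{0,1/N,\dots,1\}$. There are at most $N^3$ forms, since $m\le N$. Their time derivatives are bounded, by (1) and (4).

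Changing $s$ by at most $2^j/N$ changes $\ell_{j,s}(w)$ by at most $C/N$. Thus (17) holds for all $s\in[0,2^j]$, with an error term that we denote by $d=Ch$.

We work on the events of Lemma 3 and Theorem 1, and take $\sigma=1$. The upper bound follows from $\tau\le\tau'$. The rest of the argument is deterministic, and its constants do not depend on $K$.

*Step 1: the particle cannot linger near the barrier.* Between the zeros of $X$ that enclose $t_*$, Eq. (17) gives
$$(1-a)X-d\le q\le2X+d .$$
Let $I$ be the closure of the component of $\{q>2d\}$ containing $t_*$. It lies between these zeros, and $q/4\le X\le Cq$ on $I$. By (4), there is a constant $0<q_0\le\min(1,q(t_*))$ such that
$$\ddot q\ge\lambda_0^2q/2\qquad\text{on } I\cap\{q\le q_0\}.$$

Call the components of $I\cap\{q<q_0\}$ *dips*. On a dip $q$ is convex, so the set $\mu/2\le q\le\mu$ consists of at most two intervals. On each of them $\ddot q\ge\lambda_0^2\mu/4$, and a second difference bounds its length by $4/\lambda_0$. A dip therefore spends a time at most $8/\lambda_0$ in each such band.

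For $2d\le\mu\le q_0/2$, an *arch at level $\mu$* is a subinterval of $I$ on which $q\ge\mu$, with equality at both ends and with $\max q\ge q_0$. The interval $I$ itself is an arch at level $2d$.

Since $\dot q$ is bounded, each point with $q\ge q_0$ has a neighbourhood of length $c$ on which $q>q_0/2$. Within an arch, the stretches without such a point last at most $C\ln(1/\mu)$. The length $\Delta$ of an arch and the time average $\bar X$ over it thus satisfy
$$\Delta\ge c,\qquad \bar X\ge\frac c{\ln(1/\mu)}. \tag{20}$$

*Step 2: an arch drives the octave that matches its length.* Consider an arch at level $\mu$ starting at $t_1$, with $\Delta\le2^m$. Let $j\ge1$ be the least integer with $\Delta\le2^j$. Then $2^j\le C\Delta$. For $0\le s\le\Delta$, define
$$\Psi(s)=\ell_{j,s}\bigl(w(t_1+s)\bigr)+W_j^{-1/2}X(t_1+s)\sum_{n\in S_j}b_n^2\sin\omega_ns .$$
At both ends $X\le C\mu$, so $|\Psi|\le C\mu$ there by (17). On the other hand, Eq. (1) gives
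$$\Psi'(s)=W_j^{-1/2}X\sum_{n\in S_j}b_n^2\omega_n\cos\omega_ns\ \ge\ 2^{-j-2}\sqrt{W_j}\,X,$$
because $X>0$ and $\omega_ns\le1$. Integration yields
$$\sqrt{W_j}\;\bar X\le C\mu. \tag{21}$$
Inserting $W_j\ge\varepsilon2^{-j}\ge c/\Delta$ and (20), we find
$$\Delta\ge\frac c{\mu^2\ln^2(1/\mu)}\ge\frac c\mu. \tag{22}$$

*Step 3: deep dips are rare.* Let $I'\subset I$ be an interval of length $\Lambda\le2^m$. Between two successive dips that reach $q\le\mu$ within $I'$ lies an arch at level $\mu$. These arches do not overlap, so (22) allows at most $1+C\mu\Lambda$ such dips. By Step 1, the time spent in $I'$ with $\mu/2<q\le\mu$ is at most $C(1+\mu\Lambda)$.

Fix $\mu_0\le q_0/2$ and sum over the levels $\mu=\mu_0,\mu_0/2,\ldots$ that are at least $2d$:
$$\bigl|\{t\in I':q\le\mu_0\}\bigr|\le C\ln N+C\mu_0\Lambda .$$
For a sufficiently small constant $\mu_0$, this is at most $\Lambda/2$ whenever $\Lambda\ge\ln^2N$. On at least half of such an interval, $X\ge\mu_0/4$.

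*Step 4: conclusion.* Suppose that $|I|\le2^m$. Equation (22) at level $2d$ gives $|I|\ge c/h\ge\ln^2N$. Step 3 then gives $\bar X\ge\mu_0/8$ on $I$, and (21) gives $W_j\le Ch^2=C\ln N/N$ for some $j\le m$. For $K>C$ this contradicts (15).

Hence $|I|>2^m$. It follows that $\tau>2^m$ and $[t_*,2^m]\subset I$. Step 3 proves the last assertion. ∎

Condition (15) asks for very little total weight, which leads to the following consequence.

**Corollary.** *Take baths whose measures $\sum b_n^2\delta_{\omega_n}$ converge weakly to a finite measure without an atom at zero, for example an Ohmic one. Fix $0<\varepsilon\le1/4$. One can add $O(N/\ln N)$ oscillators, changing the friction kernel by at most $2\varepsilon$ uniformly in time, so that the quartic well with the smeared preparation has*
$$\exp(cN/\ln N)\le\tau\le\exp(CN)$$
*with probability tending to one. Here $N$ counts all oscillators.*

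*Proof.* To the bath of size $N-m$, add $m$ oscillators with $\omega=2^{-j}$ and $b^2=\varepsilon(2^{-j}+1/m)$, for $j=1,\dots,m$. Their total weight is at most $2\varepsilon$.

For small fixed $\lambda$, the left side of (2) for the original baths is eventually below $1/2$, and the added oscillators contribute at most $1/2$. The root $\lambda$ is therefore bounded below. The added oscillator with $j=1$ keeps it away from 1. The enlarged baths are thus admissible, with constants independent of $m\le N/2$. These constants fix $K$, and $m=\lfloor\varepsilon N/(K\ln N)\rfloor$ satisfies (15). ∎

## 6. Conclusions

The bit produced by the toppling pencil is determined by one linear combination of the bath coordinates, and its persistence follows from Hamilton's equations. For parabolic minima, a random spectrum and the smeared preparation, Theorem 2 and Eq. (16) show that $\ln\tau$ is of exact order $N$. For the quartic well with weakly coupled slow modes, the Corollary determines $\ln\tau$ up to a factor $\ln N$.

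These results have limits. They are asymptotic and give no numerical bound for the value $N=15$ used in [1]. The ensemble of Theorem 2 randomizes the normal modes of the well, so it differs from the equal-coupling discretization used there. Theorem 3 needs oscillators whose periods are comparable to the lifetime it guarantees, and its proof does not cover the sharp preparation. Whether the exact quartic well has an exponential lifetime in the ensemble of Section 4 remains open. In that case we have proved $N^{3/2-\alpha}$.

## Appendix: Estimates for the random spectrum

**Ohmic baths.** The spectral function $J(\omega)=\gamma_0\omega e^{-\omega/\omega_{\rm co}}$ has the integrable friction kernel
$$\gamma(t)=\frac{2\gamma_0}{\pi}\,\frac{\omega_{\rm co}}{1+\omega_{\rm co}^2t^2}.$$
Since $\operatorname{Re}\hat\gamma>0$ for $\operatorname{Re}z\ge0$, the function $\mathcal D(z)=z^2+z\hat\gamma(z)+2$ has no zero there.

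The Paley–Wiener theorem [18, Ch. 3] states that a linear Volterra integro-differential system with integrable kernel has an integrable fundamental solution if its characteristic determinant has no zero in the closed right half-plane. We apply it to $\dot X=P$, $\dot P=-2X-\gamma*P$. The functions with transforms $\hat F=(z+\hat\gamma)/\mathcal D$ and $\hat G=2/\mathcal D$ are then integrable, with $G=-F'$, $F(0)=1$ and $F''(0)=-2$. Fourier inversion gives
$$\rho(\nu)=\frac{4\gamma_0}{\pi}\,\frac{e^{-\nu/\omega_{\rm co}}}{|\mathcal D(i\nu)|^2},$$
which has all the properties required in Section 4.1. By (7), $\hat\gamma_N(z)\to\hat\gamma(z)$ in probability for each $z>0$.

**Proof of Lemma 1.** We use Hoeffding's and Bernstein's inequalities [19]. The latter concerns $n$ independent copies of a real variable $Y$ with $\mathbb E|Y|^l\le l!\,vB^{l-2}/2$ for all $l\ge2$. Their average deviates from its mean by more than $x$ with probability at most $2\exp[-nx^2/(2v+2Bx)]$.

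Chebyshev's inequality gives the bound on $\theta$. The factor $\theta$ only rescales time, so it suffices to treat the unscaled samples on time intervals twice as long. With probability tending to one, all samples are below $N$, and $F_N$ and $G_N$ are bounded with bounded derivatives.

(a) The number of samples in an interval of length $1/L$ is binomial with mean at most $CN^\alpha$. The binomial tail bound and a union bound over a partition of $[0,N]$ give the claim.

(b) Hoeffding's inequality and (3) bound the failure probability at time $t$ by $4(N+t)^{-4}$, if $C$ is large. Sum over $t\in\{0,1/N,2/N,\dots\}$ and interpolate using the derivative bounds.

(c) For $Y=\nu\sin\nu t$, Bernstein's inequality applies with $v,B\le C$. A deviation $N^{\alpha-1/2}/4$ has probability at most $2e^{-cN^{2\alpha}}$. The same time grid completes the proof.

(d) Let $Y_\omega=\nu\int_0^{2L}e^{i\omega t}\sin\nu t\,dt$. The integral is at most $2L$ in modulus, and by Plancherel's theorem its squared modulus has $\nu$-integral at most $CL$. Hence
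$$\mathbb E|Y_\omega|^l\le(2L)^{l-2}\,CL\,\sup_\nu\nu^l\rho(\nu)\le l!\,C^lL^{l-1}.$$
Apply Bernstein's inequality to the real and imaginary parts, with $v,B\le CL$. At a given $\omega$, the Fourier transform of $(G_N-G)\mathbf 1_{[0,2L]}$ exceeds 1 in modulus with probability at most $4e^{-cN^\alpha}$.

This transform has derivative at most $CL^2$, so a grid of spacing $N^{-3}$ covers $|\omega|\le N^2$. For larger $|\omega|$, integration by parts bounds it by $CL/N^2$. With probability tending to one it is therefore at most 2 everywhere, and the convolution norm is at most $\|G\|_1+2$. ∎
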